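# Joint Eigenvalue Distribution of Generalized Symmetric and Hermitian Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian $N\times N$ matrices whose diagonal and off-diagonal elements have different variances, with ratio parameter $\tilde\sigma=\sigma_d/(\sqrt2\sigma_o)$. We prove that the eigenvalues form a gas with interactions among at most $m$ levels, up to a total variation error $O(N^{m+1}/\tilde\sigma^m)$. The interactions are obtained from matrices of size at most $m$. For $\tilde\sigma^2=N^\gamma$ this determines the joint law of all eigenvalues throughout the localized phase $\gamma>2$. The thresholds $\gamma=2+2/m$ are sharp, whatever $m$-level interaction is used. In particular, the pair ansatz of Das and Ghosh is asymptotically exact for $\gamma>3$, and every pair ansatz fails for $2<\gamma\le3$. For $N=3$ we obtain the exact joint density and spacing ratio distribution at all variances. All results hold for both symmetric and Hermitian matrices.

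## I. Introduction

Spectral fluctuations are a standard diagnostic of quantum dynamics. Integrable systems typically have uncorrelated levels, which cluster. Chaotic systems show the level repulsion of the Gaussian Orthogonal Ensemble (GOE, $\beta=1$) or the Gaussian Unitary Ensemble (GUE, $\beta=2$). The two cases are usually distinguished through the Nearest Neighbour Spacing (NNS) or the Ratio of Nearest Neighbour Spacings (RNNS) [1]. Both derive from the Joint Probability Density Function (JPDF) of the eigenvalues, which is explicit in the two limits but poorly understood between them.

A simple interpolation, going back to Rosenzweig and Porter [2], assigns different variances to the diagonal and off-diagonal elements. The case $N=2$ is solvable [3,4]. For larger $N$, Das and Ghosh [4] proposed a product of two-level factors as an ansatz for the JPDF. They fitted a constant in it to simulations at $N=3$ and drew phase diagrams from fitted interpolating functions.

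Much is known about particular statistics of this model. With $\tilde\sigma^2=N^\gamma$, localization sets in at $\gamma=2$ [5], where the local statistics provably change from Wigner–Dyson [6] to Poisson [7]. General local laws and eigenvector bounds are given in [8]. For Hermitian matrices, the Harish-Chandra–Itzykson–Zuber formula expresses the JPDF as an $N$-fold integral, which has yielded the two-point function [9] and the $3\times3$ RNNS distribution [10]. Correlated $3\times3$ models with prescribed ratio laws are constructed in [11].

Closest to our approach are the screened pair gas of Pichard and Shapiro [12] and the virial expansion of Yevtushenko, Kravtsov and Ossipov [13], which orders correlation functions by the number of interacting levels. Neither gives an error bound for the law of the whole spectrum.

In this paper we first solve the case $N=3$, including symmetric matrices, for which we know of no earlier formula. We then construct the JPDF for arbitrary $N$ from small matrices, bound the error, and obtain a sharp phase diagram. We use Dyson's Brownian motion [14], Kirkwood's superposition idea, and the Kirkwood–Salsburg method [15]. The main new ingredient is a proof that the many-level interactions decay in every gap (Appendix A).

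## II. Symmetric matrices

Let $H$ be real symmetric with independent entries $H_{ii}\sim\mathcal N(0,\sigma_d^2)$ and $H_{ij}\sim\mathcal N(0,\sigma_o^2)$. We keep $\beta$ and $k=\beta/2$ in the formulas, so that each derivation also covers Sec. III.

We write $|H|^2=\operatorname{Tr}H^2$, $H^o$ for the off-diagonal part, $dU$ for Haar measure, and $\Delta(y)=\prod_{i<j}|y_i-y_j|$. For a matrix argument, $\Delta$ is evaluated on the eigenvalues. Constants $c,C$ never depend on $N$ or $\tilde\sigma$.

For $\tilde\sigma>1$ put $t=\tilde\sigma^{-2}$, and choose the energy unit so that $\sigma_d^2=1-t$. Then

$$P(H)\propto\exp\Big(-\frac{|H|^2}{2(1-t)}-\frac{|H^o|^2}{2t}\Big).\tag{1}$$

For a diagonal $n\times n$ matrix $y$ define

$$\phi_n(y)=c_n\int dU\,e^{-|(UyU^\dagger)^o|^2/2},\qquad R_n=\Delta^\beta\phi_n,\qquad c_n=\prod_{j=1}^n\frac{\Gamma(1+k)}{\Gamma(1+jk)}.\tag{2}$$

The function $\phi_n$ is smooth, positive, symmetric and translation invariant.

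Let $B_t$ be standard Brownian motion in matrix space. The eigenvalues of $y+B_t$ do not collide, and their generator is $\mathcal L=\frac12\nabla^2+\nabla\Lambda\cdot\nabla$ with $\Lambda=k\log\Delta$. The semigroup is symmetric with respect to $\Delta^\beta dy$. By Weyl's integration formula, these eigenvalues $z$ have density

$$c_n(2\pi t)^{-n/2}\,t^{-kn(n-1)/2}\,\Delta(z)^\beta\int dU\,e^{-|z-UyU^\dagger|^2/2t}.\tag{3}$$

For ordered $y,z$ the integral is at most $e^{-|z-y|^2/2t}$, by the Hoffman–Wielandt inequality. Integrating $\Delta(z)^{-\beta}$ against (3) gives

$$\phi_n(t,y):=\frac{R_n(y/\sqrt t)}{\Delta(y)^\beta}=\mathbb E\,\Delta(y+B_t)^{-\beta}.\tag{4}$$

Hence $\partial_t\phi_n=\mathcal L\phi_n$. Also $R_n(y/\sqrt t)\to1$ as $t\to0$, locally uniformly where $\Delta\ne0$.

Let $\rho$ be the density of $\mathcal N(0,1-t)$. From (1), the JPDF of the unordered eigenvalues is

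$$P(E)=W_t(E)\,R_N(E/\sqrt t),\qquad W_t=(1-t)^{-kN(N-1)/2}\prod_i\rho(E_i).\tag{5}$$

Since $W_t$ is a fixed multiple of the density of $B_{1-t}$, we have $e^{(t-t')\mathcal L}W_t=W_{t'}$. Taking $t'=0$ and using (4) confirms the normalization of (5).

### A. JPDF for $N=2$

Here $R_2=g(y_1-y_2)$, with

$$g(y)=\frac{\sqrt\pi}{\Gamma(k+\frac12)}\Big(\frac{y^2}4\Big)^k{}_1F_1\Big(k;k+\tfrac12;-\frac{y^2}4\Big).\tag{6}$$

At infinity $g=1+\beta y^{-2}+O(y^{-4})$, and this expansion may be differentiated. For $\beta=1$,

$$g(y)=\tfrac{\sqrt\pi}2\,|y|\,e^{-y^2/8}I_0(y^2/8).\tag{7}$$

The ansatz of [4], with its constant set to the value 8 fitted there for $\tilde\sigma>1$, is exactly

$$P_{\rm pair}(E)\propto\prod_i\rho(E_i)\prod_{i<j}g\Big(\frac{E_i-E_j}{\sqrt t}\Big).\tag{8}$$

### B. JPDF and RNNS distributions for $N=3$

In this subsection $\tilde\sigma>0$ is arbitrary. Put $\lambda=1-\tilde\sigma^{-2}$ and $\nu=1+3k$. Write $H=\bar E+\ell A$, where $A$ is traceless and $|A|=1$. Then $A$ lies on the unit sphere of a space of dimension $2\nu$. Its spectrum is fixed by the spacing ratio $r$, or equivalently by

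$$x=\sqrt6\operatorname{Tr}A^3=\frac{(r-1)(r+2)(2r+1)}{2(1+r+r^2)^{3/2}}.\tag{9}$$

For uniform $A$, the density of $x$ is proportional to $(1-x^2)^{k-1/2}$ [11]. That of $r$ is $P_\beta(r)\propto(r+r^2)^\beta(1+r+r^2)^{-\nu}$ [1].

With $\Pi$ the projection on the diagonal, the JPDF is

$$P(E)\propto\Delta^\beta\,e^{-\frac{3\bar E^2}{2\sigma_d^2}-\frac{\ell^2}{4\sigma_o^2}}\,F\Big(\frac{\lambda\ell^2}{4\sigma_o^2},x\Big),\qquad F(\zeta,x)=\int dU\,e^{\zeta|\Pi(UAU^\dagger)|^2}.\tag{10}$$

**Result 1.** *In terms of the Gegenbauer polynomials $C_i^{(k)}$,*

$$F(\zeta,x)=\sum_{j\ge0}b_j\frac{(3j)!}{(\nu)_{6j}}\,\zeta^{3j}\,{}_1F_1(3j+1;6j+\nu;\zeta)\,C_{2j}^{(k)}(x),\tag{11}$$

$$P(r)=P_\beta(r)\sum_{j\ge0}a_jb_j\,C_{2j}^{(k)}(x).\tag{12}$$

*Both series converge uniformly in $x$, and*

$$a_j=\frac{(3j)!\,(\nu)_{3j}}{(\nu)_{6j}}\lambda^{3j}\,{}_2F_1(3j,3j+\nu-1;6j+\nu;\lambda),\qquad b_j=\frac{(2j+k)(2j)!}{k\,(2k)_{2j}}\Big(\frac{(k)_j}{j!}\Big)^2.\tag{13}$$

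*Proof.* On the sphere, a conjugation invariant polynomial of degree below $3i$ is a polynomial in $x$ of degree below $i$. Averaging over $U$ shows that $C_i^{(k)}(x)$ is orthogonal to all polynomials of degree below $3i$. It is therefore a spherical harmonic of degree $3i$, and these functions span the invariant harmonics. The expansion of a smooth invariant function in them converges uniformly.

For a homogeneous harmonic polynomial $\mathcal Y$ of degree $n$, the Funk–Hecke formula gives the spherical average

$$\big\langle e^{\operatorname{Tr}vA}\,\mathcal Y(A)\big\rangle=\mathcal Y(v)\sum_{p\ge0}\frac{|v|^{2p}}{2^{n+2p}\,p!\,(\nu)_{n+p}}.$$

Take $v=\sqrt{2\zeta}\,G$, with $G$ standard Gaussian in the plane of traceless diagonal matrices. Averaging over $G$ turns the exponential into $e^{\zeta|\Pi A|^2}$.

In this plane $x=\cos3\vartheta$ with $\vartheta$ uniform, and $\mathbb E|G|^{2p}=2^pp!$. The mean of $C_i^{(k)}(\cos3\vartheta)$ is zero for odd $i$ and $((k)_j/j!)^2$ for $i=2j$. Thus

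$$\big\langle e^{\zeta|\Pi A|^2}C_{2j}^{(k)}\big\rangle=\Big(\frac{(k)_j}{j!}\Big)^2\sum_{p\ge0}\frac{(3j+p)!}{p!\,(\nu)_{6j+p}}\,\zeta^{3j+p}.$$

Dividing by $\langle(C_i^{(k)})^2\rangle=k(2k)_i/(i!\,(i+k))$ proves (11).

The direction $A$ has density $(1-\lambda)(1-\lambda|\Pi A|^2)^{-\nu}$ relative to the uniform law. For $|\lambda|<1$, its coefficients follow from (11) on replacing each $\zeta^p$ by $(1-\lambda)(\nu)_p\lambda^p$. Euler's transformation of ${}_2F_1$ gives (13), and analytic continuation extends it to all $\lambda<1$. ∎

For symmetric matrices the $C_{2j}^{(1/2)}$ are Legendre polynomials, and $b_j=(4j+1)\binom{2j}j^2/16^j$.

The mean of $C_2^{(k)}(x)$ is $k^2a_1$, which has the sign of $\tilde\sigma-1$. Therefore no convex mixture of the GOE and clustered laws describes $\tilde\sigma<1$, in line with the deviations reported in [4].

### C. JPDF for arbitrary $N$

Define the $n$-level interactions by

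$$h_n(y)=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}(-1)^{n-|I|}\log R_{|I|}(y_I),\qquad\text{so that}\qquad\log R_n=\sum_Ih_{|I|}(y_I).\tag{14}$$

Thus $h_1=0$ and $h_2=\log g$. Result 1 makes $h_3$ explicit, because $\phi_3=c_3e^{-\ell^2/2}F(\ell^2/2,x)$. For $n\ge3$ the Vandermonde factors cancel in (14), so $h_n$ is smooth.

Fix integers $M>m\ge1$. Let $\Omega$ be the set of spectra in which any $M$ levels span a distance at least $\sqrt t$. Put

$$P^{(m)}\propto\mathbf 1_\Omega\,Q\prod_i\rho(E_i),\qquad Q=\exp\sum_{|I|\le m}h_{|I|}(E_I/\sqrt t).\tag{15}$$

The factor $\mathbf 1_\Omega$ guards against collapse of the truncated gas.

**Result 2.** *There is a constant $C=C(m,M)$ such that, for all $N$ and all $\tilde\sigma>1$,*

$$d_{TV}(P,P^{(m)}):=\tfrac12\int|P-P^{(m)}|\,dE\le C\varepsilon_m,\qquad\varepsilon_m=\frac{N^{m+1}}{\tilde\sigma^m}.\tag{16}$$

*For $m=1,2$ the factor $\mathbf 1_\Omega$ can be dropped. In particular $d_{TV}(P,P_{\rm pair})\le CN^3/\tilde\sigma^2$.*

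This bounds the error in the probability of every spectral event, including events that involve all spacings and ratios together.

*Proof.* We may assume that $\varepsilon_m$ is small, and hence that $N\sqrt t$ is small. Let $m\ge2$ at first.

*The residual.* Put $\mathcal RQ=\Delta^\beta(\mathcal L-\partial_t)(Q/\Delta^\beta)$ and $\omega=\log(Q/\Delta^\beta)$. Then

$$\frac{\mathcal RQ}Q=\big(\tfrac12\nabla^2-\partial_t\big)\omega+\tfrac12|\nabla(\Lambda+\omega)|^2-\sum_{i<j}\frac{k^2}{(E_i-E_j)^2}.\tag{17}$$

In the variables $y=E/\sqrt t$ we have $\nabla(\Lambda+\omega)=\sum_J\nabla f_J$. Here $f_J=h_{|J|}(y_J)$ for $|J|\ge3$, and $f_{\{i,j\}}=\log g(y_i-y_j)-k\log|y_i-y_j|$.

Group the terms of (17) by the set $I$ of levels they involve. Without truncation, their total vanishes for every number of levels, by (4). By induction on $|I|$, each group vanishes separately. Truncation does not change the groups with $|I|\le m$, so

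$$\frac{\mathcal RQ}Q=\frac1t\sum_{m<|I|<2m}V_I(y_I),\qquad V_I=\frac12\sum_{\substack{J\cup K=I\\2\le|J|,|K|\le m}}\nabla f_J\cdot\nabla f_K.\tag{18}$$

*Two estimates.* Let $s_e$ be the consecutive gaps of the levels involved. Appendix A proves, for $n\ge3$,

$$|h_n|,\ |\nabla h_n|,\ |V_I|\le C\prod_e(1+s_e)^{-3/2}.\tag{19}$$

Appendix B proves that the marginal density $p_n$ of $n$ levels under $P^{(m)}$ satisfies

$$p_n\le C^n\prod_{i\le n}\rho(E_i),\qquad p_n=\big[(Q\mathbf 1_\Omega)(E_1,\dots,E_n)+o(1)\big]\prod_{i\le n}\rho(E_i).\tag{20}$$

The second relation holds uniformly as $N\sqrt t\to0$ with $n$ fixed. The first implies, for any function $b$ of the gaps,

$$\mathbb E\sum_{|I|=n}|b(y_I)|\le C\varepsilon_{n-1}\int_{\mathbb R_+^{n-1}}|b|\,ds.\tag{21}$$

*Smoothing the cutoff.* Let $X=\prod_{|I|=M}\chi(y_I)$. Here $0\le\chi\le1$ is smooth, symmetric and translation invariant. It vanishes when the diameter is at most 1, and equals 1 when the diameter exceeds some constant. Call $I$ active if its diameter is at most that constant. We have

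$$\mathcal R(XQ)=X\,\mathcal RQ+Q\Big[\big(\tfrac12\nabla^2-\partial_t\big)X+\nabla(\Lambda+\omega)\cdot\nabla X\Big].$$

The bracket vanishes outside $\Omega$. We claim that on $\Omega$ it is at most $C/t$ times the number of active sets.

On $\Omega$ each level belongs to boundedly many active sets, so the first and second $y$-derivatives of $X$ are bounded. Translation invariance of $\chi$ controls $\partial_tX$. The forces from $|J|\ge3$ are summable by (19).

It remains to treat the pair force $\psi=g'/g-k/y$. Write $\psi=\psi_0+\psi_1$, where $\psi_0=k\chi_0(y)/y$ and $\chi_0$ is an even bump on $[-1,1]$, equal to 1 near 0. Then $\psi_1$ is smooth and odd, with $\psi_1^{(p)}=O((1+|y|)^{-1-p})$.

The $\psi_0$ terms combine into quotients $(\partial_i-\partial_j)X/(y_i-y_j)$, which are bounded because $X$ is symmetric. In the $\psi_1$ terms, $\sum_{i\in I}\partial_i\chi(y_I)=0$ lets us replace $\psi_1(y_i-y_j)$ by $\psi_1(y_i-y_j)-\psi_1(y_{i_0}-y_j)$, for a fixed $i_0\in I$. This difference is $O((1+|y_{i_0}-y_j|)^{-2})$, which is summable over $j$ on $\Omega$. The claim follows.

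*Integration in $t$.* Let $q_t=W_tQ\mathbf 1_\Omega$ and $z_*=\sup_{t'\le t}\|q_{t'}\|_1$, which is finite. Apply Duhamel's formula to $XQ/\Delta^\beta-\phi_N$, and integrate its absolute value against $W_t\Delta^\beta$. Symmetry of the semigroup, together with $e^{(t-t')\mathcal L}W_t=W_{t'}$, gives

$$\|W_tXQ-P\|_1\le\int_0^t\|W_{t'}\mathcal R(XQ)\|_1\,dt'\le Cz_*\int_0^tN^{m+1}t'^{\,m/2-1}dt'\le Cz_*\varepsilon_m.\tag{22}$$

The second inequality uses (18), (19) and (21). There is no initial term: at fixed $N$, both $W_{t'}XQ$ and $P$ tend to $W_0$ in $L^1$ as $t'\to0$, by dominated convergence and Scheffé's lemma respectively.

By (21), also $\|q_t-W_tXQ\|_1\le Cz_*\varepsilon_m$. These bounds hold at all earlier times, so $z_*\le1+Cz_*\varepsilon_m$ and hence $z_*\le2$. Normalizing $q_t$ proves (16).

*The remaining cases.* For $m=1$ take $M=3$. The density $P^{(2)}$ is proportional to $e^SP^{(1)}$, where $S=\sum_{i<j}\log g(y_i-y_j)$. By (21), $\mathbb E|S|\le C\varepsilon_1$ under both laws. The inequality $|e^S-1|\le(1+e^S)|S|$ then gives $d_{TV}(P^{(1)},P^{(2)})\le C\varepsilon_1$.

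For independent levels, the complement of $\Omega$ has probability $O(\varepsilon_1)$ for any $M\ge2$, so the cutoff is immaterial. Appendix C removes the cutoff for $m=2$. ∎

### D. Phase diagram for large $N$

**Result 3.** *Let $N\to\infty$ with $\tilde\sigma\ge N^{1+\eta}$ for some $\eta>0$, and let $M\ge m+2$.*

*(a) Suppose $\liminf\varepsilon_m>0$. Then $\liminf d_{TV}(P,\Psi)>0$ for every sequence of probability densities of the form $\Psi=\prod_{|I|=m}\Psi_I(E_I)$, with or without a factor $\mathbf 1_\Omega$. The functions $\Psi_I\ge0$ are arbitrary and may depend on $N$.*

*(b) Suppose $\varepsilon_m\to\kappa\in(0,\infty)$. Then $d_{TV}(P,P^{(m)})$ converges to the total variation distance between the Poisson processes on $\mathbb R_+^m$ with intensities*

$$\mu_1=\frac{\kappa\,R_{m+1}(s)\,ds}{(2\pi)^{m/2}\sqrt{m+1}},\qquad\mu_0=e^{-h_{m+1}}\mu_1.\tag{23}$$

*Proof of (a).* We first show that the mixed derivative $\partial_1\cdots\partial_{m+1}\log R_{m+1}$ is not identically zero. This is clear for $m=1$.

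For $m\ge2$ it equals the same derivative of $h_{m+1}$. If it vanished, so would the alternating sum of $h_{m+1}$ over the corners of $\prod_i[y_i,y_i+iL]$. Letting $L\to\infty$ and using (19) would give $h_{m+1}\equiv0$.

However, conjugation acts irreducibly on traceless matrices, so (2) gives

$$\log\phi_n=\log c_n-\frac k{2(1+kn)}\sum_{i<j}(y_i-y_j)^2+O(|y|^4).$$

The quadratic coefficient of $h_{m+1}$ is therefore an $(m-1)$-th finite difference in $n$ of $-k/(2+2kn)$. This is nonzero.

We can thus choose disjoint compact intervals $J_1<\dots<J_{m+1}$ in some $[0,b)$ such that the mixed derivative has a fixed sign on $J=\prod J_i$.

Suppose $d_{TV}(P,\Psi)\to0$ along a subsequence. By Result 2 we may replace $P$ by $q=P^{(m')}$, with $m'>m$ so large that $\varepsilon_{m'}\to0$. Take $L\to\infty$ with $LN\sqrt t\to0$.

For an ordered $(m+1)$-tuple $I$ and $a\in b\mathbb Z$ with $|a|\sqrt t\le1$, consider the event that $y_I\in a+J$ and no other level is within $L$ of $[a,a+b]$. Let $\mathcal M$ count these events. Distinct events that occur together involve disjoint tuples. Hence (20) gives

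$$\mathbb E\mathcal M\ge c\,\varepsilon_m,\qquad\mathbb E\mathcal M^2\le C(\varepsilon_m^2+\varepsilon_m)\le C(\mathbb E\mathcal M)^2.$$

Put $\Theta=\min(1,|\Psi/q-1|)$, so that $\mathbb E\Theta^2\to0$. By the Cauchy–Schwarz inequality, $\mathbb E[\mathcal M\Theta]/\mathbb E\mathcal M\to0$. So for some $I$, some $a$ and some position of the other levels, the conditional mean of $\Theta$ on the box $a+J$ tends to zero.

On that box $q$ is a constant times $R_{m+1}(1+o(1))$, by (19). Consequently $\log\Psi$, minus a constant, converges in measure on $J$ to $\log R_{m+1}$.

Each factor of $\Psi$ omits at least one of the $m+1$ variables, and $\mathbf 1_\Omega$ is constant on the box. So the alternating sum of $\log\Psi$ over the corners of a random sub-box vanishes. That of $\log R_{m+1}$ is almost surely nonzero, a contradiction.

*Proof of (b).* Since $\varepsilon_{m+1}\to0$, we may replace $P$ by $P^{(m+1)}\propto e^SP^{(m)}$, where $S=\sum_{|I|=m+1}h_{m+1}(y_I)$.

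Under $P^{(m)}$, consider the point process formed by the gap vectors of all $(m+1)$-sets. By (20), its factorial moments on compact sets converge to those of the Poisson process of intensity $\mu_0$. Indeed, disjoint sets give the product measure, and overlapping sets contribute $O(\varepsilon_{m+1})$.

As $h_{m+1}$ is integrable, (21) controls the contribution of large gaps. Hence $S$ converges in law to the corresponding Poisson sum $S_\infty$.

By (21), $\mathbb E|S|$ is also bounded under $P^{(m+1)}$. Markov's inequality then gives, under $P^{(m)}$, first $\mathbb Ee^S\le C$ and then $\mathbb E[e^S;S>K]\le C/K$. So $e^S$ is uniformly integrable, and the distance tends to

$$\tfrac12\,\mathbb E\Big|\frac{e^{S_\infty}}{\mathbb Ee^{S_\infty}}-1\Big|.$$

The ratio inside is the likelihood ratio of the two Poisson processes. ∎

For $\tilde\sigma^2=N^\gamma$, Results 2 and 3 give the following phase diagram.

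| Range | Lowest sufficient order | JPDF |
|---|---|---|
| $\gamma>4$ | 1 | independent levels |
| $3<\gamma\le4$ | 2 | the pair product (8) |
| $8/3<\gamma\le3$ | 3 | (15), explicit through (6) and (11) |
| $2+\frac2m<\gamma\le2+\frac2{m-1}$ | $m$ | (15) |

## III. Hermitian matrices

Now let the real and imaginary parts of $H_{ij}$ be independent $\mathcal N(0,\sigma_o^2)$ variables, and let $U$ be unitary. Equations (1)–(5) hold with $\beta=2$. The proofs of Results 1–3 apply unchanged, so we only record the explicit forms.

### A. JPDF for $N=2$ and for arbitrary $N$

Equation (6) becomes

$$g(y)=\tfrac{\sqrt\pi}2\,y\,e^{-y^2/4}\operatorname{Erfi}(y/2)=1-\int_0^\infty2\xi e^{-\xi^2}\cos(\xi y)\,d\xi.\tag{24}$$

With this $g$, (8) is the Hermitian ansatz of [4], with its constant set to the value 4 fitted there for $\tilde\sigma>1$. Its error is $O(N^3/\tilde\sigma^2)$. The thresholds $\gamma=2+2/m$ are those of the symmetric case, while the crossover intensities (23) depend on $\beta$.

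### B. RNNS distribution for $N=3$

Here $\nu=4$, $b_j=1$, and the Gegenbauer polynomials are the Chebyshev polynomials $U_{2j}$. For every $\tilde\sigma>0$,

$$P(r)=\frac{81\sqrt3}{4\pi}\frac{(r+r^2)^2}{(1+r+r^2)^4}\sum_{j\ge0}\frac{(3j)!\,(3j+3)!}{(6j+3)!}\,\lambda^{3j}\,{}_2F_1(3j,3j+3;6j+4;\lambda)\,U_{2j}(x).\tag{25}$$

The integral formula of [10] concerns a diagonal matrix plus a GUE matrix, which corresponds to $\tilde\sigma\ge1$. Equation (25) also covers $\tilde\sigma<1$.

## IV. Conclusion

We have determined the JPDF of generalized symmetric and Hermitian matrices, up to vanishing total variation error, for every $\gamma>2$. The local statistics are Poisson throughout this phase. The full spectrum nevertheless passes through infinitely many thresholds $\gamma=4,3,8/3,\dots$, which accumulate at the localization transition. At each threshold, clusters with one more resonant level appear, and no interaction of lower order reproduces them. Within this phase the pair ansatz of [4] holds precisely for $\gamma>3$. For $N=3$ it is replaced by an exact formula at all variances.

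Our large-$N$ results do not cover $\gamma\le2$, where the gas is no longer dilute. We also do not know whether the factor $\mathbf 1_\Omega$ can be dropped for $m\ge3$.

## Appendix

### A. Decay of the interactions

For ordered levels with gaps $s_e\ge0$, put

$$D=2+\sum_es_e,\qquad T=\prod_e(1+s_e)^{-2},\qquad T_\alpha=T\prod_e(1+s_e)^{-\alpha_e}.$$

Write $f\prec w$ if, for every multi-index $\alpha$ and every $\delta>0$,

$$|\partial_s^\alpha f|\le C_{\alpha,\delta}\,D^\delta\,w\prod_e(1+s_e)^{-\alpha_e}.$$

Such bounds multiply. They remain valid when further levels are inserted, since each old gap is a sum of new ones.

We prove $h_n\prec T$ for $n\ge3$, and $V_I\prec T$, by alternating the two steps below, starting from $m=2$. Since $D\le2T^{-1/2}$, this implies (19).

**Step 1. If $h_j\prec T$ for $3\le j\le m$, then $V_I\prec T$ in (18).**

Let $m=2$. Denote the gaps by $a\le b$, and put $c=a+b$. Then

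$$V=\psi(a)\psi(c)+\psi(b)\psi(c)-\psi(a)\psi(b).$$

The function $u(y)=y\psi(y)$ is even and smooth, with $u+k\prec(1+|y|)^{-2}$. Thus $V$ is a smooth antisymmetric function divided by the Vandermonde determinant, and so it is smooth. For $b\ge1$ the required bound follows from

$$V=\frac{u(b)\,[u(c)-u(a)]}{bc}+\frac{u(a)}c\int_0^1u'(b+\theta a)\,d\theta.$$

Now let $m\ge3$. A term with $|J|,|K|\ge3$ vanishes unless $J$ and $K$ intersect, and is then $\prec T(y_J)T(y_K)$. The neighbour links of $J$ and $K$ together connect $I$. The chain of neighbours is a minimal spanning tree for any increasing function of length, so $T(y_J)T(y_K)\le T(y_I)$.

The remaining terms have $|I|=m+1$ and add up to

$$\sum_j\sum_{i\ne j}\partial_ih_m(y_{I\setminus j})\,\psi(y_i-y_j).$$

Use the splitting $\psi=\psi_0+\psi_1$ of Sec. II C. For $\psi_0$, the terms $(i,j)$ and $(j,i)$ combine into

$$k\chi_0(y_i-y_j)\int_0^1\partial_1^2h_m\big(\theta y_i+(1-\theta)y_j,\ y_{I\setminus\{i,j\}}\big)\,d\theta\prec T.$$

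For $\psi_1$, fix $j$ and let $d$ be the distance from $y_j$ to the other levels. The sum over $i$ equals a sum over the gaps $s=y_+-y_-$ of $y_{I\setminus j}$, with terms

$$\partial_sh_m\cdot\big[\psi_1(y_+-y_j)-\psi_1(y_--y_j)\big].$$

The first factor is $\prec T(y_{I\setminus j})/(1+s)$. The bracket is $\prec(1+s)(1+d)^{-2}$. For $d\le s$ this holds for each of its two terms. For $d>s$, write the bracket as $s\int_0^1\psi_1'(y_--y_j+\theta s)\,d\theta$. The spanning tree argument again bounds the product by $T$.

**Step 2. If $h_j\prec T$ for $3\le j<n$, then $h=h_n\prec T$.**

Apply (18) to $n$ levels with $m=n-1$. Then $Q=R_ne^{-h}$, and there is a single source $V$, with $V\prec T$ by Step 1. By smoothness we need only consider large $D$ and distinct levels.

*A priori bounds.* With probability at least $1/2$ we have $|B_1|\le C$. So (4) gives

$$\phi_j(y)\ge c\prod_{a<b}(1+|y_a-y_b|)^{-\beta}\ge cD^{-C}.$$

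Hence $R_n\ge c\prod g$. The lower interactions $h_3,\dots,h_{n-1}$ are bounded, so $e^{-h}\le C$.

A derivative of $\phi_j$, divided by $\phi_j$, is the average of a polynomial in $U$ and $(UyU^\dagger)^o$ under the normalized weight in (2). The region $|(UyU^\dagger)^o|>D^\delta$ has weight at most $CD^Ce^{-D^{2\delta}/2}$. Therefore $h$ and each of its derivatives are $O(D^\delta)$ for every $\delta>0$.

*Interpolation.* We shall prove, by induction on $|\alpha|$, that

$$|\partial_s^\alpha h|\le CD^\delta T_\alpha\quad\text{for every }\delta>0.\tag{A1}$$

Once (A1) holds for a given $\alpha$, every further derivative of $\partial_s^\alpha h$ obeys the same bound. To see this, apply the Gagliardo–Nirenberg inequality

$$\|\partial^{\alpha'}f\|_\infty\le C\|f\|_\infty^{1-|\alpha'|/p}\,\|f\|_{C^p}^{|\alpha'|/p}$$

to $f=\partial_s^\alpha h$ on a unit cube in the gaps. Then use $T_\alpha\ge D^{-C}$ and take $p$ large.

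*A stochastic representation.* Fix $y$ and a small $\delta$, and put $\xi=D^\delta$. Let $Y_t$ be the ordered spectrum of $y+B_{1-t}$, with $t$ decreasing from 1 to 0. Let $\tau$ be the value of $t$ at which $|Y_t-y|$ first reaches $\xi$, with $\tau=0$ if it never does.

Let $\mathbb Q$ be the measure with density $\Delta(Y_0)^{-\beta}/\phi_n(y)$. By (4), under $\mathbb Q$ the process has generator

$$\mathcal G=\mathcal L+\nabla\log\phi_n(t,\cdot)\cdot\nabla.$$

By (3), $\Delta(Y_0)^{-\beta}$ is bounded in $L^p$, uniformly in $y$, for some $p>1$. Hölder's inequality therefore gives $\mathbb Q(\tau>0)\le CD^Ce^{-c\xi^2}$.

Suppose $w(t,z)$ is bounded on the ball $|z-y|\le\xi$, and tends to zero as $t\to0$, locally uniformly where $\Delta\ne0$. Itô's formula, stopped at $\tau$, yields

$$|w(1,y)|\le CD^Ce^{-c\xi^2}\sup|w|+\int_0^1\sup_z|(\partial_t-\mathcal G)w|\,dt.\tag{A2}$$

The suprema are over the ordered points of the ball.

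We also need a scaling bound. Suppose $s_e(y)\ge4\xi$ whenever $\alpha_e>0$. Then on the ball, for $t\le1$,

$$t^{-|\alpha|/2}\,(D^\delta T_\alpha)(z/\sqrt t)\le Ct^{1-\delta}D^{C\delta}\,T_\alpha(y).\tag{A3}$$

The largest gap of $z$ exceeds 1 and supplies the factor $t$. Passing from $z$ to $y$ changes each gap by at most $2\xi$, which costs $D^{C\delta}$.

*The case $\alpha=0$.* Take $w=e^{-h(z/\sqrt t)}-1$. It is bounded, and it tends to zero by (4). By (18),

$$(\partial_t-\mathcal G)w=-t^{-1}(Ve^{-h})(z/\sqrt t).$$

Equations (A2) and (A3) give $|e^{-h(y)}-1|\le CD^{C\delta}T$. The right side is small and $\delta$ is arbitrary, so (A1) follows.

*The case $\alpha\ne0$.* Suppose some differentiated gap is shorter than $4\xi$. Remove one derivative in that gap, and use the induction hypothesis with interpolation. This gives (A1) at the cost of a factor $CD^\delta$.

Otherwise (A3) applies. The function $h=h(z/\sqrt t)$ satisfies

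$$\partial_th=\tfrac12\nabla^2h+\nabla(\Lambda+\omega)\cdot\nabla h+\tfrac12|\nabla h|^2+t^{-1}V(z/\sqrt t).$$

Put $w=\partial_s^\alpha h$. Since $\log\phi_n=\omega+h$, differentiation shows that $(\partial_t-\mathcal G)w$ is a linear combination of

1. $t^{-1}\partial_s^\alpha[V(z/\sqrt t)]$;
2. $\partial_s^{\alpha'}\nabla(\Lambda+\omega)\cdot\nabla\partial_s^{\alpha-\alpha'}h$, with $0<\alpha'\le\alpha$;
3. $\nabla\partial_s^{\alpha'}h\cdot\nabla\partial_s^{\alpha-\alpha'}h$, with $0<\alpha'<\alpha$.

For $\alpha''<\alpha$, the induction hypothesis, interpolation and (A3) give

$$|\nabla\partial_s^{\alpha''}h|\le Ct^{1/2-\delta}D^{C\delta}\,T_{\alpha''}(y).$$

In particular $w$ is bounded and tends to zero as $t\to0$.

For $\alpha'\ne0$ we also have

$$|\partial_s^{\alpha'}\nabla(\Lambda+\omega)|\le Ct^{-1/2}\prod_e(1+s_e)^{-\alpha'_e}.$$

For the terms $f_J$ with $|J|\ge3$, this follows from $h_{|J|}\prec T$. A pair term survives only if the pair straddles every differentiated gap, and then the bound follows from the decay of $\psi$.

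All three kinds of terms are thus at most $Ct^{-\delta}D^{C\delta}T_\alpha(y)$. Equation (A2) proves (A1), which completes the induction. ∎

### B. Marginals of the truncated gas

On $\Omega$, a unit interval in the variables $y$ contains at most $M$ levels. Sum (19) along chains of levels, and use (6) for the pairs. The factor $\exp\sum_{I\ni j}h_{|I|}$ attached to a level $j$ is then at most $C$. If level $j$ is at distance at least $L\ge1$ from all others, this factor is $e^{O(L^{-1/2})}$.

Let $\mathcal Z_p$ be the normalization of (15) for $p\le N$ levels. A new level drawn from $\rho$ is at distance at least $L$ from the others with probability $1-O(NL\sqrt t)$. In that case the configuration remains in $\Omega$. Hence

$$\mathcal Z_{p+1}/\mathcal Z_p=1+O(NL\sqrt t+L^{-1/2}).$$

Choose $L=(N\sqrt t)^{-2/3}$. Removing $n$ levels one at a time gives the first part of (20).

By that bound, the gas of $N-n$ levels stays at distance $L$ from $n$ prescribed points with probability $1-o(1)$. On this event the indicator factorizes, and the cross interaction is $e^{O(L^{-1/2})}$. On its complement, the factor contributed by the $n$ points is at most $C^n$. This gives the second part of (20). ∎

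### C. Removing the cutoff from the pair product

The function $1-g$ is positive definite. For $\beta=2$ this is (24). For $\beta=1$, write (6) as

$$g(y)=\mathbb E\big[(1-2w^2/y^2)^{-1/2};\ 2w^2<y^2\big],$$

where $w$ has the chi distribution with $\beta$ degrees of freedom. A $\chi_1$ variable equals in law a $\chi_2$ variable times $\sin\vartheta$, with $\vartheta$ uniform on $(0,\pi/2)$. So $g_{\beta=1}(y)$ is the average of $g_{\beta=2}(y/\sin\vartheta)$, and positive definiteness follows.

Write $g_{ij}=g(y_i-y_j)$. Since $g(0)=0$, any $n$ points satisfy $\sum_{i\ne j}(g_{ij}-1)\le n$. Therefore some $i$ has $\prod_{j\ne i}g_{ij}\le e$.

Let $K_n^{(p)}$ be the product $\prod_{i<j\le p}g_{ij}$, integrated against $\rho$ in its last $p-n$ variables. Put $A=3e$ and

$$\eta_0=\sup_{E'}\int\big|g\big((E'-E)/\sqrt t\big)-1\big|\,\rho(E)\,dE\le C\sqrt t.$$

We may assume $e^{NA\eta_0}\le3/2$. We claim that $K_n^{(p)}\le A^nK_0^{(p)}$ for $n\le p\le N$, and argue by induction on $p$.

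For $n\ge1$, choose $i\le n$ as above. Expand $\prod_{l>n}(1+(g_{il}-1))$ and apply the induction hypothesis to each term. This gives

$$K_n^{(p)}\le eA^{n-1}(1+A\eta_0)^NK_0^{(p-1)}\le\tfrac12A^nK_0^{(p-1)}.$$

For $n=1$ the same expansion gives $K_1^{(p)}\ge(2-e^{NA\eta_0})K_0^{(p-1)}$. Hence $K_0^{(p)}\ge\frac12K_0^{(p-1)}$, which proves the claim.

Thus $P_{\rm pair}$ satisfies (21), and gives the complement of $\Omega$ probability $O(\varepsilon_2)$. Since $P^{(2)}$ is $P_{\rm pair}$ conditioned on $\Omega$, their distance is $O(\varepsilon_2)$. ∎
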